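\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\sc Isometries on Grassmann spaces in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Grassmann spaces of a $C^*$-algebra are the connected components of its set of projections. We determine the bijective isometries between Grassmann spaces of arbitrary $C^*$-algebras, and between connected open subsets of them. Every such map extends to an affine isometry. In each irreducible representation it is a Wigner symmetry, possibly followed by the orthogonal complement. In the absence of two-dimensional irreducible representations it is given by a Jordan $*$-isomorphism and a central projection. This extends theorems of Geh\'er and \v{S}emrl for $B(H)$ and of Mori for von Neumann algebras. It also shows that a simple $C^*$-algebra with a nontrivial projection is determined, up to isomorphism or anti-isomorphism, by the metric space of its projections.
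\end{abstract}

\section{Introduction}

The set $\P(A)$ of projections in a $C^*$-algebra $A$ is a metric space under the norm distance $\norm{p-q}$. Its connected components are called \emph{Grassmann spaces}. They are Banach manifolds with an isometric reflection at every point \cite{CPR}. For $A=B(H)$ the norm distance is the gap metric on the closed subspaces of $H$. If $p$ and $q$ have rank one, then $\norm{p-q}^2=1-\tr(pq)$. So Wigner's theorem on quantum symmetries says that every bijective isometry of the Grassmann space of rank one projections is implemented by a unitary or an antiunitary operator.

The purpose of this paper is to prove the corresponding theorem for every Grassmann space in every $C^*$-algebra, unital or not. The isometry will only need to be defined on a connected open subset.

Several cases are known. Botelho, Jamison and Moln\'ar \cite{BJM} treated projections of a fixed finite rank in $B(H)$ under a restriction on $\dim H$. Geh\'er and \v{S}emrl removed the restriction \cite{GS1} and then settled the case of infinite rank and corank \cite{GS2}. Mori \cite{Mo} obtained the following theorem, in which a Grassmann space is called proper if its elements and their complements have central support $1$.

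\begin{theorem}[Mori]\label{t:mori}
Let $f\colon G\to G'$ be a bijective isometry between proper Grassmann spaces of von Neumann algebras $M$ and $N$. Then there are a Jordan $*$-isomorphism $J\colon M\to N$ and a central projection $r\in N$ such that $f(q)=rJ(q)+(1-r)J(1-q)$ for all $q\in G$.
\end{theorem}

Mori also suggested the problem of extending this theorem to general $C^*$-algebras, where lattice operations and comparison of projections are no longer available. The Calkin algebra is the subject of the recent preprint \cite{Cal}. We know of no earlier result for general $C^*$-algebras, or even for all simple ones.

Our starting point is the method that Lemmens, Roelands and Wortel \cite{LRW} used for Hilbert's and Thompson's metrics on cones in JB-algebras, building on \cite{Bo,HM}. Point reflections force an isometry to preserve geometric means. In exponential coordinates the isometry is therefore homogeneous, and a rescaling argument shows that it is a linear isometry of tangent spaces. On Grassmann spaces the reflection argument works only at small distances; local arguments of this kind go back to \cite{HHMM,BJM}. The outcome is a real-linear isometry between corners $pA(1-p)$ and $p'B(1-p')$. Such a map need not respect the algebraic structure: if $p$ has rank one in $B(H)$, the corner is a Hilbert space and every real orthogonal map is an isometry of it. We therefore use the reflections a second time. They show that the linear map preserves double commutators, and since it also preserves cubes, it preserves the Jordan triple product. We then integrate it, one irreducible representation at a time. For related local results on the noncompact duals of these spaces see Hatori \cite{Ha}.

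\bigskip

The paper is organized as follows.

Section~\ref{s:prelim} collects the facts we need about Grassmann spaces and triple products, and ends with the linearization, Theorem~\ref{t:linear}.

In Section~\ref{s:isom} we prove the main result, which we state here. For a Grassmann space $G$ in $A$, let $\widehat A_G$ be a set of representatives for the equivalence classes of irreducible representations $\pi\colon A\to B(H_\pi)$ that are not constant on $G$.

\begin{theorem}\label{t:main}
Let $G$ and $G'$ be Grassmann spaces in $C^*$-algebras $A$ and $B$, and let $O\subseteq G$ and $O'\subseteq G'$ be nonempty connected open sets. Every bijective isometry $f\colon O\to O'$ extends uniquely to a bijective affine isometry between the closed affine hulls of $G$ and $G'$. The extension, again denoted by $f$, maps $G$ onto $G'$.

Moreover, there are a bijection $\pi\mapsto\pi'$ from $\widehat A_G$ onto $\widehat B_{G'}$, unitary or antiunitary operators $w_\pi\colon H_\pi\to H_{\pi'}$, and signs $\eps_\pi\in\{1,-1\}$ such that for all $q\in G$,
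\begin{equation}\label{e:wigner}
\pi'(f(q))=\begin{cases} w_\pi\pi(q)w_\pi^* &\mbox{if }\eps_\pi=1,\\ 1-w_\pi\pi(q)w_\pi^* &\mbox{if }\eps_\pi=-1.\end{cases}
\end{equation}
Conversely, every bijection $f\colon G\to G'$ of this form is an isometry.
\end{theorem}

The first assertion is an analogue for projections of Mankiewicz's extension theorem \cite{Ma}. It shows in particular that Theorem~\ref{t:mori} remains true for isometries between connected open subsets.

In Section~\ref{s:jordan} we ask when the operators $w_\pi$ fit together to form a Jordan isomorphism of $C^*$-algebras. Let $I_G$ be the closed ideal generated by the differences of elements of $G$. Since $G$ lies in a single coset of $I_G$, this is the part of $A$ that $G$ can detect.

\begin{theorem}\label{t:jordan}
In the situation of Theorem~\ref{t:main}, suppose that $\widehat A_G$ contains no two-dimensional representation. Then there are a Jordan $*$-isomorphism $J\colon I_G\to I_{G'}$ and a central projection $r$ in the multiplier algebra of $I_{G'}$ such that
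\[
f(q_1)-f(q_2)=(2r-1)J(q_1-q_2)\mbox{\quad for all }q_1,q_2\in G.
\]
If $I_G=A$ and $I_{G'}=B$, then $f(q)=rJ(q)+(1-r)(1-J(q))$ for all $q\in G$.
\end{theorem}

The hypothesis cannot be dropped, see Example~\ref{ex}. For simple $C^*$-algebras it is not needed, and every isometry has the form $q\mapsto J(q)$ or $q\mapsto 1-J(q)$ with $J$ a $*$-isomorphism or a $*$-anti-isomorphism (Corollary~\ref{c:simple}). This covers, for instance, UHF algebras, irrational rotation algebras, Cuntz algebras and the Calkin algebra.

\section{Preliminaries}\label{s:prelim}

Throughout, $A$ and $B$ are complex $C^*$-algebras, and $1$ denotes the unit of the bidual. We write $A_{sa}$ for the selfadjoint part of $A$ and put $a\circ b:=(ab+ba)/2$. For an antiunitary operator $w$ we write $w^*$ for its inverse. Standard facts on ideals and representations can be found in \cite{Pe}.

\subsection{Grassmann spaces}

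For $p\in\P(A)$ let $s_p:=2p-1$, and let
\[
\m_p:=\{x\in A_{sa}\colon s_px=-xs_p\},\qquad Z_p:=pA(1-p).
\]
The map $z\mapsto z+z^*$ is a real-linear isometry from $Z_p$ onto $\m_p$. If $x\in\m_p$, then $k:=s_px$ is a skew-adjoint element of $A$ that anticommutes with $s_p$, and $\norm{k}=\norm{x}$. We define
\[
\Exp_p(x):=e^{-k}pe^{k},\mbox{\quad so that\quad} s_{\Exp_p(x)}=s_pe^{2k}.
\]
Expanding the exponential gives
\begin{equation}\label{e:first}
\Exp_p(tx)=p+tx+O(t^2)\mbox{\quad as }t\to0.
\end{equation}
The next two lemmas are well known, cf.\ \cite{CPR}. We include the short proofs.

\begin{lemma}\label{l:exp}
The map $\Exp_p$ is a homeomorphism from $\{x\in\m_p\colon\norm{x}<\pi/2\}$ onto the set $\{q\in\P(A)\colon \norm{q-p}<1\}$, and $\norm{\Exp_p(x)-p}=\sin\norm{x}$ for $\norm{x}<\pi/2$.
\end{lemma}
\begin{proof}
We have $\norm{\Exp_p(x)-p}=\frac12\norm{e^{2k}-1}=\sin\norm{k}$. Conversely, let $\norm{q-p}<1$. The unitary $u:=s_ps_q\in 1+A$ satisfies $\norm{u-1}<2$. So the principal logarithm gives a skew-adjoint element $k:=\frac12\log u\in A$ with $\norm{k}<\pi/2$. As $s_pus_p=u^{-1}$, the element $k$ anticommutes with $s_p$. Hence $x:=s_pk\in\m_p$ and $\Exp_p(x)=q$. The map $q\mapsto x$ is continuous and inverse to $\Exp_p$.
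\end{proof}

Let $\Gamma_A$ be the group generated by the unitaries $e^k$ with $k\in A$ skew-adjoint. Its orbits in $\P(A)$ are path connected, and they are open by Lemma~\ref{l:exp}. So they are exactly the Grassmann spaces. For a Grassmann space $G$ let $V_G$ be the closed real linear span of $\{q_1-q_2\colon q_1,q_2\in G\}$. Then $V_G$ is $\Gamma_A$-invariant and generates the ideal $I_G$.

\begin{lemma}\label{l:hull}
Let $G$ be a Grassmann space in $A$ and $p\in G$.
\begin{enumerate}[(i)]
\item Every nonempty open subset of $G$ has closed affine hull $p+V_G$, and $\m_p\subseteq V_G$.
\item An irreducible representation $\pi$ of $A$ is nonconstant on $G$ if and only if $\pi(p)\notin\{0,1\}$. The representations in $\widehat A_G$ restrict to a complete set of irreducible representations of $I_G$. In particular, $\norm{a}=\sup_{\pi\in\widehat A_G}\norm{\pi(a)}$ for $a\in I_G$.
\end{enumerate}
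\end{lemma}
\begin{proof}
(i) We may assume that the open set contains $p$. Let $\varphi$ be a continuous affine functional on $A_{sa}$ that vanishes on this set, and let $q\in G$. Write $q=u_1pu_1^*$, where $u_t:=e^{tk_1}\cdots e^{tk_n}$ with skew-adjoint $k_i\in A$. The function $t\mapsto\varphi(u_tpu_t^*)$ is real analytic and vanishes near $0$, so $\varphi(q)=0$. Now apply the Hahn--Banach theorem. The inclusion $\m_p\subseteq V_G$ follows from \eqref{e:first}.

(ii) If $\pi(p)\in\{0,1\}$, then $\pi$ is constant on the $\Gamma_A$-orbit of $p$. Otherwise $\pi(Z_p)\neq0$ by irreducibility, so $\pi(V_G)\neq0$. Finally, the irreducible representations of $I_G$ are the restrictions of those of $A$ that do not vanish on $I_G$.
\end{proof}

\subsection{Real triple isomorphisms}

The space $Z_p$ is a JB$^*$-triple under the product $\{a,b,c\}:=(ab^*c+cb^*a)/2$. So is $B(K,H)$ for Hilbert spaces $K$ and $H$. A \emph{real triple isomorphism} is a real-linear bijection that preserves this product. We use two published results. For the first see \cite[Theorem~4.8]{IKR} and \cite{Da}, and for the second see \cite{Ka}.

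\begin{theorem}[Dang; Isidro, Kaup, Rodr\'iguez Palacios]\label{t:cubes}
A real-linear bijection $S$ between JB$^*$-triples is an isometry if and only if $S\{z,z,z\}=\{Sz,Sz,Sz\}$ for all $z$.
\end{theorem}

\begin{theorem}\label{t:kaup}
Let $H,K,H',K'$ be nonzero complex Hilbert spaces. Every complex-linear triple isomorphism from $B(K,H)$ onto $B(K',H')$ has the form $z\mapsto uzv^*$ with unitaries $u\colon H\to H'$ and $v\colon K\to K'$, or the form $z\mapsto uz^*v^*$ with antiunitaries $u\colon K\to H'$ and $v\colon H\to K'$.
\end{theorem}

Two operators $a$ and $b$ are \emph{orthogonal} if $a^*b=0$ and $ba^*=0$. This is equivalent to $\{a,a,b\}=0$. Indeed, the latter gives $b^*aa^*b=-(b^*b)(a^*a)$, where the left side is positive and the right side has nonpositive spectrum. So $a^*b=0$, and then $ba^*a=0$ and $ba^*=0$. Thus real triple isomorphisms preserve orthogonality.

\subsection{Geometric means of projections}

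The \emph{reflection} at $m\in\P(A)$ is the bijective isometry $R_m(q):=s_mqs_m$ of $\P(A)$.

\begin{definition}
If $q=\Exp_p(x)$ with $\norm{x}<\pi/2$, the \emph{geometric mean} of $p$ and $q$ is $p\#q:=\Exp_p(x/2)$. Equivalently, $s_{p\#q}=s_p(s_ps_q)^{1/2}$ with the principal square root.
\end{definition}

Let $\gamma(t):=\Exp_p(tx)$ and $k:=s_px$. Then $s_{\gamma(a)}s_{\gamma(b)}=e^{2(b-a)k}$. It follows that $R_{\gamma(a)}\gamma(b)=\gamma(2a-b)$, and that
\begin{equation}\label{e:geod}
\norm{\gamma(a)-\gamma(b)}=\sin(|a-b|\norm{x}),\qquad \gamma(a)\#\gamma(b)=\gamma\Big(\frac{a+b}{2}\Big)
\end{equation}
whenever $|a-b|\norm{x}<\pi/2$. In particular, $R_{p\#q}$ interchanges $p$ and $q$. If $\norm{q-m}=\sin\theta$ with $0\le\theta\le\pi/6$, then \eqref{e:geod}, applied to the curve through $m$ and $q$, gives
\begin{equation}\label{e:expand}
q\#R_m(q)=m\mbox{\quad and\quad}\norm{R_m(q)-q}=\sin2\theta\ge\sqrt3\,\norm{q-m}.
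\end{equation}

For the rest of this section, let $f\colon O\to O'$ be a bijective isometry between open subsets of $\P(A)$ and $\P(B)$. Let $p\in O$ and $p':=f(p)$. Choose $0<\delta\le1/8$ such that the open balls of radius $3\delta$ around $p$ in $\P(A)$ and around $p'$ in $\P(B)$ lie in $O$ and $O'$, respectively. Then $f$ maps the first ball onto the second. The following argument is a local form of V\"ais\"al\"a's proof of the Mazur--Ulam theorem \cite{Va}, cf.\ \cite{HHMM}.

\begin{proposition}\label{p:means}
If $q_1,q_2\in\P(A)$ satisfy $\norm{q_i-p}<\delta$, then $f(q_1\#q_2)=f(q_1)\#f(q_2)$.
\end{proposition}
\begin{proof}
Put $m:=q_1\#q_2$ and $m':=f(q_1)\#f(q_2)$. By \eqref{e:geod}, the four distances $\norm{m-q_i}$ and $\norm{m'-f(q_i)}$ have a common value $d$, and $d\le\norm{q_1-q_2}<2\delta$. Let
\[
L:=\{q\in\P(A)\colon\norm{q-q_1}\le d\mbox{ and }\norm{q-q_2}\le d\},
\]
and define $L'\subseteq\P(B)$ in the same way from $f(q_1)$ and $f(q_2)$. These sets lie in the balls of radius $3\delta$, so $f(L)=L'$. The reflections $R_m$ and $R_{m'}$ map $L$ and $L'$ onto themselves. Both sets have diameter at most $2d<1/2$, so \eqref{e:expand} applies in them.

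Let $\lambda$ be the supremum of $\norm{g(m)-m}$ over all bijective isometries $g$ of $L$. For any such $g$,
\[
\lambda\ge\norm{g^{-1}R_mg(m)-m}=\norm{R_m(g(m))-g(m)}\ge\sqrt3\,\norm{g(m)-m}.
\]
Hence $\lambda\ge\sqrt3\lambda$, and $\lambda=0$. Taking $g=f^{-1}R_{m'}f$ shows that $R_{m'}$ fixes $f(m)$. By \eqref{e:expand} this forces $f(m)=m'$.
\end{proof}

We can now linearize $f$, as is done for cones in \cite{LRW}.

\begin{theorem}\label{t:linear}
There is a bijective real-linear isometry $S\colon\m_p\to\m_{p'}$ such that
\[
f(\Exp_p(x))=\Exp_{p'}(Sx)\mbox{\quad whenever }\norm{x}<\arcsin\delta.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{l:exp}, the formula defines a homeomorphism $S$ between the open balls of radius $\arcsin\delta$ in $\m_p$ and $\m_{p'}$, with $S0=0$. Proposition~\ref{p:means} and \eqref{e:geod} give $S(tx)=tSx$ for dyadic $t\in[0,1]$, and by continuity for all $t\in[0,1]$. So $S$ extends to a positively homogeneous bijection from $\m_p$ onto $\m_{p'}$. By \eqref{e:first},
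\[
\norm{Sx-Sy}=\lim_{t\downarrow0}\frac{\norm{\Exp_{p'}(tSx)-\Exp_{p'}(tSy)}}{t}=\lim_{t\downarrow0}\frac{\norm{\Exp_p(tx)-\Exp_p(ty)}}{t}=\norm{x-y}.
\]
The Mazur--Ulam theorem shows that $S$ is linear.
\end{proof}

\section{Isometries of Grassmann spaces}\label{s:isom}

From now on we identify real-linear maps $\m_p\to\m_{p'}$ with real-linear maps $Z_p\to Z_{p'}$ by means of $z\mapsto z+z^*$. If $x=z+z^*$ and $y=w+w^*$ with $z,w\in Z_p$, then
\begin{equation}\label{e:xyx}
xyx=\{z,w,z\}+\{z,w,z\}^*.
\end{equation}

\subsection{Reflections and the triple product}

\begin{proposition}\label{p:triple}
The map $S$ in Theorem~\ref{t:linear} is a real triple isomorphism from $Z_p$ onto $Z_{p'}$.
\end{proposition}
\begin{proof}
Let $m$ and $q$ be so close to $p$ that $q$ and $R_m(q)$ lie within distance $\delta$ of $p$, and $\norm{q-m}\le1/2$. By \eqref{e:expand} and Proposition~\ref{p:means} we have $f(m)=f(q)\#f(R_m(q))$. Therefore
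\begin{equation}\label{e:refl}
f(R_m(q))=R_{f(m)}(f(q)).
\end{equation}
Write $s:=s_p$, $m=\Exp_p(x)$ and $q=\Exp_p(y)$. Then $s_ms_qs_m=se^{2sx}e^{-2sy}e^{2sx}$. So for small $x$ and $y$ we have $R_m(q)=\Exp_p(W(x,y))$, where
\[
W(x,y):=\tfrac12\,s\log\big(e^{2sx}e^{-2sy}e^{2sx}\big).
\]
Define $W'$ in the same way at $p'$. Then \eqref{e:refl} says that $SW(x,y)=W'(Sx,Sy)$ for small $x$ and $y$.

Now fix arbitrary $x,y\in\m_p$ and expand $W(\lambda x,\mu y)$ as a power series in the real variables $\lambda$ and $\mu$. By the Baker--Campbell--Hausdorff formula, the part of $\log(e^Xe^Ye^X)$ that is quadratic in $X$ and linear in $Y$ equals $-\frac16[X,[X,Y]]$. As $s$ anticommutes with $x$ and $y$, the coefficient of $\lambda^2\mu$ is
\[
\tfrac23\,s[sx,[sx,sy]]=-\tfrac23\,(x^2y-2xyx+yx^2).
\]
Since $S$ is linear and continuous, comparing coefficients shows that $S$ preserves the expression $x^2y-2xyx+yx^2$.

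On the other hand, $S(x^3)=(Sx)^3$ by Theorem~\ref{t:cubes} and \eqref{e:xyx}. Replacing $x$ by $x+\mu y$ shows that $S$ preserves $x^2y+xyx+yx^2$. Subtracting the two expressions gives
\[
S(xyx)=(Sx)(Sy)(Sx).
\]
The result follows from \eqref{e:xyx} by polarization.
\end{proof}

\subsection{Irreducible representations}

Let $M$ be a von Neumann algebra, $p\in\P(M)$, and $Z:=pM(1-p)$. We call a real subspace $E\subseteq Z$ a \emph{summand} if $Z=E+F$ for some real subspace $F$ whose elements are orthogonal to those of $E$. Real triple isomorphisms map summands onto summands.

\begin{lemma}\label{l:summand}
The summands of $Z$ are the spaces $cZ$, where $c$ is a central projection in $M$.
\end{lemma}
\begin{proof}
Clearly each $cZ$ is a summand. Conversely, let $Z=E+F$ as above. Let $e\le p$ be the supremum of the left supports of the elements of $E$, and let $h\le1-p$ be the supremum of the right supports of the elements of $F$. Orthogonality gives $eF=0$ and $Eh=0$. Hence $eMh=eZh=0$, so the central support $c$ of $e$ satisfies $ch=0$. Then $c$ acts as the identity on $E$ and annihilates $F$, which gives $E=cZ$.
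\end{proof}

\begin{lemma}\label{l:factor}
Let $H,K,H',K'$ be nonzero Hilbert spaces. Every real triple isomorphism $S\colon B(K,H)\to B(K',H')$ has the form $z\mapsto uzv^*$ or $z\mapsto uz^*v^*$, where $u$ and $v$ are both unitary or both antiunitary.
\end{lemma}
\begin{proof}
Let $i$ denote multiplication by the imaginary unit, and put $j:=S^{-1}iS$. Then
\[
j\{a,b,c\}=\{ja,b,c\}=\{a,b,jc\},
\]
and the same identities hold for $i$. Hence $ij\{a,b,c\}=\{ja,b,ic\}=ji\{a,b,c\}$. By polar decomposition every element is a triple product, so $i$ and $j$ commute and $(ij)^2$ is the identity.

If $ija=a$ and $ijc=-c$, then $\{a,a,c\}=ij\{a,a,c\}=-\{a,a,c\}$. Thus the two eigenspaces of $ij$ are orthogonal. By Lemma~\ref{l:summand} for $M=B(H\oplus K)$, one of them is zero. So $j=\pm i$, that is, $S$ is complex-linear or conjugate-linear. Now apply Theorem~\ref{t:kaup} to $S$ in the first case, and to $z\mapsto(Sz)^*$ in the second.
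\end{proof}

\begin{proposition}\label{p:reps}
Let $G\subseteq\P(A)$ and $G'\subseteq\P(B)$ be Grassmann spaces, let $p\in G$ and $p'\in G'$, and let $S\colon Z_p\to Z_{p'}$ be a real triple isomorphism. Then there are a bijection $\pi\mapsto\pi'$ from $\widehat A_G$ onto $\widehat B_{G'}$, unitary or antiunitary operators $w_\pi\colon H_\pi\to H_{\pi'}$, and signs $\eps_\pi$ such that
\begin{equation}\label{e:reps}
w_\pi\pi(s_p)w_\pi^*=\eps_\pi\pi'(s_{p'})\mbox{\quad and\quad}w_\pi\pi(x)w_\pi^*=\eps_\pi\pi'(Sx)\mbox{\quad for all }x\in\m_p.
\end{equation}
\end{proposition}
\begin{proof}
The map $S$ is isometric by Theorem~\ref{t:cubes}. Put $M:=A^{**}$ and $Z:=pM(1-p)$, which is the bidual of $Z_p$. The triple product is separately weak$^*$ continuous, so $S^{**}$ is a real triple isomorphism from $Z$ onto $p'B^{**}(1-p')$.

Let $c_0$ be the product of the central supports of $p$ and $1-p$ in $M$. Then $c_0Z=Z$, and $cZ\neq0$ for every nonzero central projection $c\le c_0$. By Lemma~\ref{l:summand}, the minimal nonzero summands of $Z$ are the spaces $cZ$ with $c\le c_0$ a minimal central projection. For such $c$ the algebra $cM$ is a factor.

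If $v\in cZ$ is a partial isometry, then $\{v,Z,v\}=vMv$, and right multiplication by $v^*$ maps this space bijectively onto $vv^*Mvv^*$. Hence $cM$ is of type I if and only if $cZ$ contains an element $v$ such that $\{v,v,v\}=v$ and $\{v,Z,v\}$ has real dimension $2$. This condition is preserved by $S^{**}$ and its inverse.

The minimal central projections $c$ with $cM$ of type I are the central covers of the irreducible representations $\pi$ of $A$. We have $c\le c_0$ if and only if $\pi(p)\notin\{0,1\}$. By Lemma~\ref{l:hull}(ii) we thus obtain a bijection $\pi\mapsto\pi'$ from $\widehat A_G$ onto $\widehat B_{G'}$, together with real triple isomorphisms
\[
S_\pi\colon B(K,H)\to B(K',H')\mbox{\quad such that\quad}S_\pi\pi(z)=\pi'(Sz)\mbox{ for }z\in Z_p.
\]
Here $H$ and $K$ are the range and kernel of $\pi(p)$, and $H'$ and $K'$ are those of $\pi'(p')$.

Apply Lemma~\ref{l:factor}. If $S_\pi z=uzv^*$, let $w_\pi$ be $u$ on $H$ and $v$ on $K$, and put $\eps_\pi:=1$. If $S_\pi z=uz^*v^*$, let $w_\pi$ be $u$ on $K$ and $-v$ on $H$, and put $\eps_\pi:=-1$. In the first case $w_\pi zw_\pi^*=S_\pi z$ and $w_\pi H=H'$. In the second case $w_\pi z^*w_\pi^*=-S_\pi z$ and $w_\pi H=K'$. Either way \eqref{e:reps} holds.
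\end{proof}

\subsection{Characterization of the isometries}

The data in Proposition~\ref{p:reps} can be combined into a single map. Consider the von Neumann algebras
\[
\mathcal M:=\prod_{\pi\in\widehat A_G}B(H_\pi)\mbox{\quad and\quad}\mathcal M':=\prod_{\pi\in\widehat A_G}B(H_{\pi'}).
\]
By Lemma~\ref{l:hull}(ii) we may regard $I_G$ and $I_{G'}$ as $C^*$-subalgebras of $\mathcal M$ and $\mathcal M'$. Let $J\colon\mathcal M\to\mathcal M'$ be the Jordan $*$-isomorphism given on selfadjoint elements by
\begin{equation}\label{e:J}
J\big((a_\pi)_\pi\big):=(w_\pi a_\pi w_\pi^*)_\pi,
\end{equation}
and let $\eps:=(\eps_\pi)_\pi$, which is a central symmetry in $\mathcal M'$.

\begin{proposition}\label{p:integrate}
In the situation of Proposition~\ref{p:reps} we have $\eps J(V_G)=V_{G'}$. The bijective affine isometry
\[
\Phi\colon p+V_G\to p'+V_{G'},\qquad\Phi(a):=p'+\eps J(a-p),
\]
maps $G$ onto $G'$ and satisfies \eqref{e:wigner}. Moreover, $\Phi(\Exp_p(x))=\Exp_{p'}(Sx)$ for all $x\in\m_p$.
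\end{proposition}
\begin{proof}
Let $q=\Exp_p(x)$ and $q'=\Exp_{p'}(Sx)$. Conjugation by $w_\pi$ is an isometric isomorphism of real algebras, and by \eqref{e:reps} it maps $\pi(s_px)$ to $\pi'(s_{p'}Sx)$. So it maps $\pi(s_q)$ to $\eps_\pi\pi'(s_{q'})$. Subtracting the first identity in \eqref{e:reps} gives
\[
\eps J(q-p)=q'-p'.
\]
As $x$ varies, $q$ and $q'$ run through neighbourhoods of $p$ and $p'$. The map $\eps J$ is a linear isometry, so Lemma~\ref{l:hull}(i) shows that $\eps J(V_G)=V_{G'}$. Thus $\Phi$ is a well defined bijective affine isometry, and $\Phi(q)=q'$.

Now let $q\in G$ be arbitrary. By \eqref{e:reps} and the definition of $\Phi$,
\[
\pi'(2\Phi(q)-1)=\eps_\pi w_\pi\pi(s_q)w_\pi^*,
\]
which is \eqref{e:wigner}. In particular, every $\pi'\in\widehat B_{G'}$ annihilates $\Phi(q)^2-\Phi(q)$. This element lies in $I_{G'}$, because $\Phi(q)-p'\in I_{G'}$. So it is zero, and $\Phi(q)\in\P(B)$. As $\Phi(G)$ is connected and contains $p'$, we get $\Phi(G)\subseteq G'$. The same argument applies to $\Phi^{-1}$.
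\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $p\in O$. By Theorem~\ref{t:linear} and Propositions~\ref{p:triple} and~\ref{p:integrate}, the map $f$ agrees near $p$ with a bijective affine isometry $\Phi_p$ between the closed affine hulls of $G$ and $G'$. This isometry maps $G$ onto $G'$ and satisfies \eqref{e:wigner}. By Lemma~\ref{l:hull}(i), two continuous affine maps on the hull of $G$ coincide if they agree on a nonempty open subset of $G$. So $p\mapsto\Phi_p$ is locally constant, and hence constant on the connected set $O$. This proves that the extension exists and is unique.

Conversely, if $f$ satisfies \eqref{e:wigner}, then $\norm{\pi'(f(q_1)-f(q_2))}=\norm{\pi(q_1-q_2)}$ for all $\pi\in\widehat A_G$. Taking the supremum over $\pi$ and using Lemma~\ref{l:hull}(ii) shows that $f$ is an isometry.
\end{proof}

Proposition~\ref{p:integrate} applies to every real triple isomorphism. So the proof also yields a description that does not refer to representations.

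\begin{corollary}
For $p\in G$ and $p'\in G'$, the relation $f\circ\Exp_p=\Exp_{p'}\circ S$ is a one-to-one correspondence between the bijective isometries $f\colon G\to G'$ with $f(p)=p'$ and the real triple isomorphisms $S\colon pA(1-p)\to p'B(1-p')$.
\end{corollary}

\section{Jordan isomorphisms induced by isometries}\label{s:jordan}

Let $f\colon G\to G'$ be a bijective isometry, and let $J$ and $\eps$ be as in \eqref{e:J}. We know that $\eps J$ maps $V_G$ onto $V_{G'}$, but not yet that $J$ maps $I_G$ into $B$. The sign disappears on taking squares:
\begin{equation}\label{e:squares}
J(x^2)=(\eps J(x))^2\in I_{G'}\mbox{\quad for all }x\in V_G.
\end{equation}
So we need to know what these squares generate.

\subsection{Two-dimensional representations}

Consider the closed ideal
\[
K_G:=\{a\in I_G\colon\pi(a)=0\mbox{ for all two-dimensional }\pi\in\widehat A_G\}.
\]
The commutator identities in the next proof are those of Herstein's theory of Lie ideals \cite{He}.

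\begin{lemma}\label{l:squares}
The closed Jordan subalgebra $N$ of $A_{sa}$ generated by $\{x^2\colon x\in V_G\}$ contains the selfadjoint part of $K_G$.
\end{lemma}
\begin{proof}
Like $V_G$, the space $N$ is invariant under conjugation by $e^{tk}$ for skew-adjoint $k\in A$. Differentiating at $t=0$ shows that $C:=N+iN$ satisfies $[A,C]\subseteq C$. As $C$ is closed under both commutators and Jordan products, it is a $C^*$-subalgebra of $I_G$. For $a,b\in C$ and $c,d\in A$ we have
\[
[a,b]c=[a,bc]-b[a,c]\in C\mbox{\quad and\quad}d[a,b]c=[d,[a,b]c]+[a,b]cd\in C.
\]
So $C$ contains the closed ideal $K_0$ of $A$ generated by $[C,C]$.

Suppose that $\pi\in\widehat A_G$ vanishes on $K_0$. For $a\in N$ and $c\in A_{sa}$ we have $[a,c]\in C$, so $\pi(a)$ commutes with $[\pi(a),\pi(c)]$. By the Kleinecke--Shirokov theorem \cite{Kl} this commutator is quasinilpotent. It is also skew-adjoint, and hence zero. Thus $\pi(N)$ consists of scalars.

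Fix $p\in G$. Then $\pi(x)^2$ is a scalar for every $x\in\m_p$. By Kaplansky's density theorem, the same is true for the square of every selfadjoint operator on $H_\pi$ that anticommutes with $\pi(s_p)$. Since $\pi(p)\notin\{0,1\}$, there is such an operator whose square is a projection of rank two. So $\dim H_\pi=2$.

We have shown that every irreducible representation of $I_G$ that vanishes on $K_0$ vanishes on $K_G$. Hence $K_G\subseteq K_0\subseteq C$.
\end{proof}

The following result holds without any restriction on $A$ and $B$.

\begin{theorem}\label{t:K}
The map $J$ restricts to a Jordan $*$-isomorphism from $K_G$ onto $K_{G'}$, and $\eps K_{G'}\subseteq K_{G'}$.
\end{theorem}
\begin{proof}
By \eqref{e:squares} and Lemma~\ref{l:squares} we have $J(K_G)\subseteq I_{G'}$. As $\dim H_\pi=\dim H_{\pi'}$, it follows from \eqref{e:J} that $J(K_G)\subseteq K_{G'}$. The same argument for $f^{-1}$ gives equality.

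Since $\eps$ is central in $\mathcal M'$, the set $D:=\{b\in K_{G'}\colon\eps b\in K_{G'}\}$ is a closed ideal in $K_{G'}$. Let $a\in K_G$ be selfadjoint and let $x\in V_G$. Then $J(a\circ x)\in K_{G'}$ and
\[
\eps J(a\circ x)=J(a)\circ\eps J(x)\in K_{G'},
\]
so $J(a\circ x)\in D$.

Suppose that $D\ne K_{G'}$. Then some $\pi'\in\widehat B_{G'}$ vanishes on $D$ but not on $K_{G'}$. The corresponding $\pi$ does not vanish on $K_G$, and $\pi(a)\circ\pi(x)=0$ for all $a$ and $x$ as above. If $a$ runs through an approximate unit of $K_G$, then $\pi(a)\to1$ strongly. Hence $\pi(V_G)=0$, which contradicts $\pi\in\widehat A_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jordan}]
By Theorem~\ref{t:main}, the set $\widehat B_{G'}$ contains no two-dimensional representation either. So $K_G=I_G$ and $K_{G'}=I_{G'}$. By Theorem~\ref{t:K}, $J$ maps $I_G$ onto $I_{G'}$, and $r:=(1+\eps)/2$ is a central projection in the multiplier algebra of $I_{G'}$. Both formulas now follow from \eqref{e:wigner}.
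\end{proof}

For rank one projections in $M_2(\mathbb C)$ the complement is the restriction of a $*$-anti-automorphism. This allows the sign $\eps_\pi$ to change across a two-dimensional representation, as the next example shows. We believe that an example of this kind already appears in \cite{Mo}, and claim no priority for it.

\begin{example}\label{ex}
Let $A$ be the algebra of continuous functions $a\colon[-1,1]\to M_2(\mathbb C)\otimes M_2(\mathbb C)$ with $a(0)\in M_2(\mathbb C)\otimes1$. Let $G$ be the Grassmann space containing the constant projection $p=e_{11}\otimes1$. Then $I_G=A$, and the only central projections in $A$ are $0$ and $1$.

Put $u:=(e_{12}-e_{21})\otimes1$ and $\vartheta(b):=ub^{T}u^*$. This is an involutive $*$-anti-automorphism of $M_4(\mathbb C)$ with $\vartheta(b\otimes1)=(\tr(b)1-b)\otimes1$. For $q\in G$ we have $1-\vartheta(q(0))=q(0)$, so we can define
\[
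f(q)(t):=\begin{cases}q(t)&\mbox{if }t\le0,\\ 1-\vartheta(q(t))&\mbox{if }t\ge0.\end{cases}
\]
The map $f$ is isometric and fixes $p$, so $f(G)\subseteq G$. It is an involution, and hence a bijective isometry of $G$. Its linear part $\Lambda$ on $V_G$ is the identity over $[-1,0]$ and $-\vartheta$ over $[0,1]$.

Let $g\colon[-1,1]\to[0,1]$ be continuous and surjective, with support in $[-1,-\frac12]$ or in $[\frac12,1]$. Then $gy\in\m_p$ for every selfadjoint matrix $y$ that anticommutes with $s_p$. Every constant unitary agrees on the support of $g$ with an element of $\Gamma_A$, and the unitary conjugates of these matrices $y$ span the traceless selfadjoint matrices. Hence $x:=g\cdot\mathrm{diag}(3,-1,-1,-1)\in V_G$.

The spectrum of $x$ is $[-1,3]$. The spectrum of $\Lambda x$ is $[-1,3]$ for the first choice of support, and $[-3,1]$ for the second. So neither $\Lambda$ nor $-\Lambda$ is the restriction of a Jordan $*$-automorphism of $A$, and the conclusion of Theorem~\ref{t:jordan} fails.
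\end{example}

\subsection{Simple $C^*$-algebras}

\begin{corollary}\label{c:simple}
Let $A$ and $B$ be simple $C^*$-algebras, and let $f\colon O\to O'$ be a bijective isometry between connected open subsets of $\P(A)$ and $\P(B)$ with more than one point. Then there is a $*$-isomorphism or $*$-anti-isomorphism $J\colon A\to B$ such that either $f(q)=J(q)$ for all $q\in O$, or $B$ is unital and $f(q)=1-J(q)$ for all $q\in O$.
\end{corollary}
\begin{proof}
By simplicity, $I_G=A$ and $I_{G'}=B$, and all irreducible representations are faithful. If $\widehat A_G$ contains a two-dimensional representation, then $A\cong B\cong M_2(\mathbb C)$ and the claim is \eqref{e:wigner}. Otherwise Theorem~\ref{t:jordan} applies. As $rB$ is a closed ideal, $r\in\{0,1\}$. If $r=0$, then $1=f(q)+J(q)\in B$. Finally, \eqref{e:J} for a single $\pi$ shows that $J$ is multiplicative if $w_\pi$ is unitary, and anti-multiplicative if $w_\pi$ is antiunitary.
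\end{proof}

By Lemma~\ref{l:exp}, projections in different Grassmann spaces are at distance exactly $1$. So the bijective isometries $\P(A)\to\P(B)$ are precisely the maps obtained by matching up the Grassmann spaces and choosing a bijective isometry for each pair. Theorem~\ref{t:main} therefore describes these maps too. In a simple $C^*$-algebra a projection $p\notin\{0,1\}$ has $Z_p\ne0$, so its Grassmann space has more than one point. This gives the following consequence.

\begin{corollary}
Let $A$ and $B$ be simple $C^*$-algebras, and suppose that $A$ contains a projection other than $0$ and $1$. Then $\P(A)$ and $\P(B)$ are isometric if and only if $A$ and $B$ are $*$-isomorphic or $*$-anti-isomorphic.
\end{corollary}

We finish with the group $\Isom(G)$ of bijective isometries of a Grassmann space.

\begin{proposition}
Let $A\not\cong M_2(\mathbb C)$ be a simple $C^*$-algebra, and let $G$ be a Grassmann space in $A$ with more than one point. Restriction to $G$ embeds the group of $*$-automorphisms and $*$-anti-automorphisms of $A$ that preserve $G$ as a subgroup of index at most $2$ in $\Isom(G)$. The index is $2$ if and only if $A$ is unital and some $*$-automorphism or $*$-anti-automorphism maps $G$ onto $\{1-q\colon q\in G\}$.
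\end{proposition}
\begin{proof}
By Corollary~\ref{c:simple}, the linear part of $f\in\Isom(G)$ on $V_G$ is $\eps J$, where $\eps\in\{1,-1\}$ and $J$ is a $*$-automorphism or $*$-anti-automorphism. Here $K_G=A$, so $J$ is determined by $f$, by \eqref{e:squares} and Lemma~\ref{l:squares}. As $V_G\neq0$, so is $\eps$. Thus $f\mapsto\eps$ is a homomorphism into $\{1,-1\}$. Its kernel consists of the maps $J|_G$, and the remaining isometries are those of the form $q\mapsto1-J(q)$.
\end{proof}

It is natural to ask whether Theorem~\ref{t:main} has an analogue for projections in JB-algebras, with spin factors in the role of $M_2(\mathbb C)$. We have not proved this. Among other things it would require versions of Lemma~\ref{l:factor} for the real, quaternionic and exceptional factors.

\end{document}
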